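\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\AS}{\mathbb{A}_S}
\newcommand{\ZS}{\mathbb{Z}_S}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}

\title[Meyer's theorem for unipotent $S$-adic groups]{An elementary proof of Meyer's theorem for unipotent $S$-adic groups}
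\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machado proved that every approximate lattice of a unipotent $S$-adic group is commensurable with a model set cut from the $S$-integral points of a unipotent $\Q$-group. We give a short proof that assumes no structure theory of approximate subgroups, not even Meyer's theorem in Euclidean spaces. It rests on expanding the elements of the Lie algebra, with finitely many digits, in a base that is large at every place of $S$.

The same construction yields a direct proof of Machado's theorem on the intersection of approximate lattices of solvable $S$-adic groups with the nilpotent radical and the commutator subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Meyer \cite{Meyer} discovered that the discrete, relatively dense approximate subgroups of Euclidean spaces all come from lattices in larger spaces. Bj\"orklund and Hartnick \cite{BH} asked how far this extends to non-commutative groups. For unipotent groups over $\mathbb{R}$ and $\Q_p$, and their finite products, Machado \cite{MacS} gave an answer of an arithmetic nature. The purpose of this paper is to reach that answer by elementary means.

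Fix a finite set $S$ of places of $\Q$ containing $\infty$. Put $\AS:=\prod_{v\in S}\Q_v$ and $\ZS:=\mathbb{Z}[1/p : p\in S\setminus\{\infty\}]$. An \emph{$S$-adic linear group} is a product $\prod_{v\in S}\mathbf{G}_v(\Q_v)$ with $\mathbf{G}_v$ a linear algebraic $\Q_v$-group. It is called unipotent, or solvable, when every $\mathbf{G}_v$ is. Factors may be trivial, so the convention $\infty\in S$ excludes no group. It is implicit in Machado's theorem, since without it a non-trivial unipotent $S$-adic group contains no lattice.

An \emph{approximate subgroup} of a group $G$ is a symmetric subset $\Lambda$ that contains the identity and satisfies $\Lambda^2\subset F\Lambda$ for some finite $F$. Let $G$ be locally compact. We call a subset \emph{discrete} if it meets every compact set in a finite set; for approximate subgroups this is the usual condition of uniform discreteness. An \emph{approximate lattice} is a discrete approximate subgroup $\Lambda$ such that $G=\Lambda\mathcal{F}$ for some $\mathcal{F}$ of finite Haar measure. A subset $X$ is \emph{relatively dense} if $G=XK$ with $K$ compact, and relatively dense approximate lattices are called \emph{uniform}. Finally, a lattice $\Gamma$ in a product $G\times H$ of locally compact groups defines a \emph{cut-and-project scheme} $(G,H,\Gamma)$. Its \emph{model sets} are the projections to $G$ of the sets $\Gamma\cap(G\times W_0)$, where $W_0$ is a symmetric relatively compact neighbourhood of the identity in $H$.

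\subsection{Meyer's theorem}
Our main goal is a new proof of the following result.

\begin{proposition}[Machado, {\cite[Prop.~1.1]{MacS}}]\label{P:main}
For every approximate lattice $\Lambda$ of a unipotent $S$-adic group $U$, one can find a unipotent $\Q$-group $\bU\subset\GL_n$ with the following properties:
\begin{enumerate}
\item $U$ is the image of a regular homomorphism $\pi:\bU(\AS)\to U$;
\item $\bU(\AS)=U_1\times U_2$, where $U_1$ and $U_2$ are Zariski-closed unipotent subgroups;
\item $U_2=\ker\pi$, and $\pi$ maps $U_1$ isomorphically onto $U$;
\item once $U_1$ is identified with $U$ by $\pi$, the set $\Lambda$ is commensurable with a model set of the cut-and-project scheme $(U_1,U_2,\bU(\ZS))$;
\item every continuous automorphism $\alpha$ of $U$ commensurating $\Lambda$ lifts to a $\Q$-automorphism $\alpha_{\bU}$ of $\bU$ that satisfies $\pi\circ\alpha_{\bU}=\alpha\circ\pi$ and stabilises both $U_1$ and $U_2$.
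\end{enumerate}
\end{proposition}

The proof in \cite{MacS} starts from Meyer's theorem for amenable groups and from the theory of good models with Lie target \cite{MacClosed}. It then uses Malcev's theory of lattices, the congruence subgroup property, and an $S$-adic extension of a theorem of Schreiber \cite{Schreiber}, which is itself derived from earlier real and $p$-adic results. Locally compact models also underlie the recent ring-theoretic analogue of Krupi\'nski and Machado \cite{KM}. We use none of these tools. Apart from Haar measure and elementary properties of $\Q\subset\AS$, our only input is the dictionary between unipotent groups and nilpotent Lie algebras recalled in \S\ref{SS:unipotent}.

The argument goes as follows. Let $\fg$ be the $\Q$-Lie algebra generated by $\log\Lambda$ inside $\fu=\Lie(U)$. Choose $t\in\ZS$ with $|t|_v\geq 2$ for all $v\in S$. Every $x\in\fu$ has an expansion $\sum_i t^i d_i$ whose digits $d_i$ lie in a fixed finite subset of $\fg$. These expansions show that $\fg$ has finite dimension, and $\fg$ will be the Lie algebra of $\bU$. Summing the same series in $\fg\otimes\AS$ rather than in $\fu$ gives a linear section of the natural map $\fg\otimes\AS\to\fu$. Its image is $U_1$. One equivariance property of this section gives both (2) and (5).

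The closest earlier argument is Machado's treatment of uniform approximate lattices in real nilpotent groups \cite{MacNil}, which follows a strategy of Schreiber. From it we borrow the passage to the Lie algebra by means of group words, and the idea of splitting $\pi$ by a section. For $U=\mathbb{R}^d$ our section is the classical `ideal address map' of Meyer and Lagarias (see \cite{Lagarias, Moody} and \cite[\S 3]{Solomyak}), an instance of Hyers' limit \cite{Hyers}. The proof in \cite{MacNil} needs the abelian theory, Malcev's theorems, and the finite generation of $\langle\Lambda\rangle$. The last of these fails as soon as $U$ has a non-trivial $p$-adic factor. What we add is the observation that a single expansion does the work of all three, at all places at once.

\subsection{Intersection theorems}
The second main result of \cite{MacS} is a counterpart of Mostow's theorem \cite{Mostow} that a lattice of a connected solvable Lie group meets the nilpotent radical in a lattice. It also follows quickly from our construction. Below, $G^0$ is the Zariski-connected component of the identity.

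\begin{proposition}[Machado, {\cite[Prop.~1.2]{MacS}}]\label{P:intersection}
Let $G$ be an $S$-adic linear group with radical $R$ and nilpotent radical $N$. Let $\Lambda\subset G$ be an approximate lattice with $\langle\Lambda\rangle$ Zariski-dense. If $G$ is solvable and $\Lambda$ is uniform, then $\Lambda^2\cap H$ is a uniform approximate lattice of $H$ in each of the following cases:
\begin{enumerate}
\item $H=R$;
\item $H=N$;
\item $H=[G^0,R]$.
\end{enumerate}
Without these two assumptions on $G$ and $\Lambda$, case (1) still implies cases (2) and (3).
\end{proposition}

For non-solvable $G$, case (1) is obtained in \cite{MacS} by quoting an Auslander-type theorem from \cite{MacClosed}. We neither use nor reprove that theorem. In \cite{MacS}, case (3) is stated for $G=G^0$ and deduced from (2). We argue in the opposite order, which removes the need for generalized arithmetic approximate subgroups and their Levi decompositions.

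\subsection{Outline of the paper}
In \S\ref{S:framework} we fix the framework and prove two classical lemmas on unipotent groups. Proposition \ref{P:main} is proved in \S\ref{S:meyer} and Proposition \ref{P:intersection} in \S\ref{S:intersection}. The appendix contains proofs of the few general facts on approximate subgroups that we need.

\subsection{Notation}
For subsets $X,Y$ of a group, $XY$ is the product set, $X^n$ is the $n$-fold product set and $\langle X\rangle$ is the subgroup generated. Two subsets are \emph{commensurable} if each is covered by finitely many left translates, and by finitely many right translates, of the other. For symmetric sets, taking inverses shows that one side suffices. An automorphism $\alpha$ \emph{commensurates} $X$ if $\alpha(X)$ and $X$ are commensurable. We write $(x,y):=xyx^{-1}y^{-1}$ for group commutators and $[x,y]$ for Lie brackets. If $A$ and $B$ are subgroups of an $S$-adic linear group, $[A,B]$ is the smallest Zariski-closed subgroup containing all $(a,b)$ with $a\in A$, $b\in B$. The words `regular', `Zariski-closed' and `Zariski-dense' are understood place by place.

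\section{Unipotent $S$-adic groups}\label{S:framework}

\subsection{$S$-adic vector spaces}\label{SS:modules}
The ring $\ZS$ is discrete and co-compact in $\AS$, and $\Q$ is dense in $\AS$. A finitely generated $\AS$-module is a product $\prod_{v\in S}E_v$ of finite-dimensional $\Q_v$-vector spaces. We choose a norm on each factor and set $\|x\|:=\max_v\|x_v\|$. The bounded sets are then the relatively compact ones. `Linear' will mean $\AS$-linear. By density of $\Q$, a continuous additive map between two such modules is linear.

Throughout the paper we put
$$t:=2+\prod_{p\in S\setminus\{\infty\}}p^{-1}\in\ZS.$$
Since $|t|_v\geq 2$ for all $v\in S$, we have
\begin{equation}\label{E:contract}
\|t^{-1}x\|\leq\tfrac12\|x\|.
\end{equation}
In particular, a bounded set $X$ with $tX\subset X$ is contained in $\{0\}$.

\subsection{Lie algebras}\label{SS:unipotent}
We use the following standard facts over a field of characteristic $0$, see \cite[IV, \S 2]{DG}. The functor $\Lie$ is an equivalence between unipotent algebraic groups and finite-dimensional nilpotent Lie algebras. The exponential is an isomorphism of varieties, and it turns the group law into the Baker--Campbell--Hausdorff (BCH) law $xy=x+y+\frac12[x,y]+\cdots$. Every unipotent group embeds in a group of upper unitriangular matrices.

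\emph{From now on every unipotent group is identified with its Lie algebra.} Thus $U=\fu$, the identity is $0$, and $x^m=mx$ for $m\in\mathbb{Z}$. Zariski-closed subgroups are the $\AS$-subalgebras. Ideals are normal subgroups, and they have the same cosets for the sum and for the product. Let $\fu=\fu^{(1)}\supset\cdots\supset\fu^{(c+1)}=0$ be the lower central series. For $x\in\fu$ and $y\in\fu^{(j)}$, the BCH law gives
\begin{equation}\label{E:bch}
xy\equiv x+y \pmod{\fu^{(j+1)}},\qquad (x,y)\equiv[x,y]\pmod{\fu^{(j+2)}}.
\end{equation}

A \emph{Lie polynomial} is an element of a free Lie algebra over $\Q$. The group law of $U$ is given by a Lie polynomial. The next lemma is the converse. It goes back to Lazard's inversion of the BCH formula \cite{Lazard}; see also \cite[\S 3.1]{MacNil}.

\begin{lemma}\label{L:words}
For every Lie polynomial $P$ in $n$ variables, there are an integer $m\geq1$ and a group word $w$ such that $mP(x_1,\ldots,x_n)=w(x_1,\ldots,x_n)$ for all $x_1,\ldots,x_n\in U$.
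\end{lemma}

\begin{proof}
Let $\ff$ be the free nilpotent $\Q$-Lie algebra of class $c$ on $z_1,\ldots,z_n$, equipped with the BCH law, and let $\Phi$ be the subgroup generated by the $z_i$. It suffices to find $m\geq 1$ with $mP(z_1,\ldots,z_n)\in\Phi$. We prove a more general claim by descending induction on $j$: if $Q(T)$ is a polynomial with coefficients in $\ff^{(j)}$ and $Q(0)=0$, then $Q(m)\in\Phi$ for all sufficiently divisible integers $m$.

This is clear for $j>c$. By \eqref{E:bch}, the space $\ff^{(j)}/\ff^{(j+1)}$ is spanned by the iterated group commutators $\gamma_1,\ldots,\gamma_l\in\Phi$ of length $j$ in the $z_i$. So $Q\equiv\sum_i q_i\gamma_i$ modulo $\ff^{(j+1)}$ for some $q_i\in T\Q[T]$. Hence
$$Q(T)=(q_1(T)\gamma_1)\cdots(q_l(T)\gamma_l)\,Q_1(T),$$
where $Q_1$ is a polynomial with coefficients in $\ff^{(j+1)}$ and $Q_1(0)=0$. For sufficiently divisible $m$, the $q_i(m)$ are integers and $Q_1(m)\in\Phi$.
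\end{proof}

A group automorphism of $U$ commutes with words and with $x\mapsto mx$. By Lemma \ref{L:words} it therefore respects sums and brackets. So \emph{every continuous automorphism of $U$ is a linear automorphism of the Lie algebra $\fu$}.

\subsection{$S$-integral points}
For a $\Q$-subgroup $\bU\subset\GL_n$ we write, as usual, $\bU(\ZS):=\bU(\Q)\cap\GL_n(\ZS)$.

\begin{lemma}\label{L:integral}
Let $\bU$ be a unipotent $\Q$-group with Lie algebra $\fg$, and let $L\subset\fg=\bU(\Q)$ be a finitely generated $\ZS$-submodule. There is a $\Q$-embedding $\bU\subset\GL_n$ for which $\bU(\ZS)$ contains $L$ and is a uniform lattice of $\bU(\AS)$.
\end{lemma}

\begin{proof}
Take a basis $e_1,\ldots,e_l$ of $\fg$ such that $e_i,\ldots,e_l$ span an ideal for every $i$, and enlarge $L$ so that it contains this basis. Embed $\bU$ in the upper unitriangular matrices. The matrix entries are rational polynomials on $\fg$, so they map $L$ into $\frac1m\ZS$ for some integer $m\geq 1$. Conjugation by $\diag(m^n,\ldots,m^2,m)$ multiplies the entry in row $i$ and column $j$ by $m^{j-i}$. After this conjugation, $L\subset\bU(\ZS)$.

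The subgroup $\bU(\ZS)$ is discrete because $\ZS$ is. Write $\AS=\ZS+C$ with $C$ compact, and let $H_i$ be the $\AS$-span of $e_i,\ldots,e_l$, with $H_{l+1}=0$. Since $H_{i+1}$ is normal, $H_i=(\ZS e_i)H_{i+1}(Ce_i)$. Hence $\bU(\AS)=\bU(\ZS)(Ce_l)\cdots(Ce_1)$.
\end{proof}

\section{Meyer's theorem for unipotent $S$-adic groups}\label{S:meyer}

In this section $\Lambda$ is a discrete approximate subgroup of a unipotent $S$-adic group $U=\fu$. We let $\fg=\fg_\Lambda$ be the $\Q$-Lie subalgebra of $\fu$ generated by $\Lambda$. It is also a subgroup of $U$.

\subsection{Thin sets}

\begin{definition}
A subset of $\fg$ is \emph{thin} if it is contained in
$$P(\Lambda,\ldots,\Lambda):=\{P(\lambda_1,\ldots,\lambda_n):\lambda_1,\ldots,\lambda_n\in\Lambda\}$$
for some Lie polynomial $P$.
\end{definition}

Lie polynomials can be substituted into one another. So sums, rational multiples, brackets and products of thin sets are thin. Each $P(\Lambda,\ldots,\Lambda)$ contains $0$, so finite unions of thin sets are thin too, and in particular so are the finite subsets of $\fg$.

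\begin{lemma}\label{L:thin}
\leavevmode
\begin{enumerate}
\item A bounded thin set is finite.
\item A subset of $\fg$ covered by finitely many left translates of $\Lambda$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:words}, a thin set lies in $\frac1m\Lambda^k$ for some $m,k\geq1$, and $\Lambda^k$ is discrete (Lemma \ref{L:comm}). This gives (1). If $f\Lambda$ meets the subgroup $\fg$, then $f\in\fg$, and so $f\Lambda$ is thin. This gives (2).
\end{proof}

\begin{lemma}\label{L:dense}
Suppose that the image of $\Lambda$ in $\fu/\fu^{(2)}$ is relatively dense. Then $\Lambda$ is relatively dense in $U$, and $\fu=Y+C$ for some thin set $Y$ and some compact set $C$.
\end{lemma}

\begin{proof}
The quotient of $\fu$ by the submodule generated by $\Lambda$ and $\fu^{(2)}$ is compact, hence zero. Choose $\lambda_1,\ldots,\lambda_l\in\Lambda$ that generate the module $\fu/\fu^{(2)}$. Then
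\begin{equation}\label{E:layers}
\fu^{(j+1)}=[\lambda_1,\fu^{(j)}]+\cdots+[\lambda_l,\fu^{(j)}]+\fu^{(j+2)}.
\end{equation}
Put $X_1:=\Lambda$ and take $C_1$ compact with $\fu=X_1+C_1+\fu^{(2)}$. Define inductively the sets
$$X_{j+1}:=(\lambda_1,X_j)\cdots(\lambda_l,X_j),\qquad C_{j+1}:=[\lambda_1,C_j]+\cdots+[\lambda_l,C_j].$$
Both $X_j$ and $C_j$ lie in $\fu^{(j)}$. The first is contained in a power of $\Lambda$ and the second is compact. By induction, \eqref{E:bch} and \eqref{E:layers} give
$$\fu^{(j)}=X_j+C_j+\fu^{(j+1)}=X_j\,\fu^{(j+1)}\,C_j.$$
Therefore $\fu=\sum_jX_j+\sum_jC_j$ and $U=X_1\cdots X_c\,C_c\cdots C_1$. The set $\sum_jX_j$ is thin, and $X_1\cdots X_c\subset\Lambda F$ for some finite $F$ (Lemma \ref{L:comm}).
\end{proof}

The hypothesis of Lemma \ref{L:dense} holds whenever $\Lambda$ is an approximate lattice. Indeed, $U$ is nilpotent, hence unimodular, so $U=K\Lambda K$ for some compact $K$ (Lemma \ref{L:packing}); and $\fu/\fu^{(2)}$ is an abelian quotient of $U$. In particular, every approximate lattice of $U$ is uniform. Compare \cite{BH}, where this is proved in nilpotent groups for a different notion of finite co-volume.

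\subsection{Expansions in base $t$}
Put $\fg_S:=\fg\otimes_{\Q}\AS$ and define
$$\iota:\fg\to\fg_S,\quad x\mapsto x\otimes1,\qquad\qquad\pi:\fg_S\to\fu,\quad x\otimes q\mapsto qx.$$
These are homomorphisms of Lie algebras over $\Q$ and over $\AS$ respectively, and $\pi\iota$ is the inclusion of $\fg$ in $\fu$. The following statement is the heart of the paper.

\begin{proposition}\label{P:section}
Suppose that $\Lambda$ is an approximate lattice.
\begin{enumerate}
\item Every thin set lies in a finitely generated $\ZS$-submodule of $\fg$, and $\dim_{\Q}\fg<\infty$.
\item There is a linear map $\sigma:\fu\to\fg_S$ such that $\pi\sigma=\id$ and $\iota-\sigma$ is bounded on every thin set.
\item Let $a:\fu\to\fu$ be a linear map that sends thin sets to thin sets. Then $a(\fg)\subset\fg$, and $a_S:=a_{|\fg}\otimes\id$ satisfies $\pi a_S=a\pi$ and $a_S\sigma=\sigma a$.
\end{enumerate}
\end{proposition}

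\begin{proof}
Write $\fu=Y+C$ as in Lemma \ref{L:dense}, with $0\in Y$. Choose a `rounding' map $r:\fu\to Y$ such that $x-r(x)$ is bounded and $r(x)=0$ when $\|x\|\leq1$. For any thin set $X$, each of the three sets
\begin{align*}
\mathcal{D}&:=\{r(x)-t\,r(t^{-1}x):x\in\fu\},\\
\mathcal{E}&:=\{r(x+y)-r(x)-r(y):x,y\in\fu\},\\
\mathcal{R}_X&:=\{x-r(x):x\in X\}
\end{align*}
is thin and bounded. So all three are finite (Lemma \ref{L:thin}). For $i\in\mathbb{Z}$, define the $i$-th digit of $x\in\fu$ by
$$d_i(x):=r(t^{-i}x)-t\,r(t^{-i-1}x)\in\mathcal{D}.$$
By \eqref{E:contract}, $r(t^{-i}x)$ and $d_i(x)$ vanish for large $i$. So the sum $\sum_{i\geq-n}t^id_i(x)$ is finite and telescopes to $t^{-n}r(t^nx)$. By \eqref{E:contract} again, this tends to $x$ as $n\to\infty$. Thus
\begin{equation}\label{E:expansion}
r(x)=\sum_{i\geq0}t^id_i(x),\qquad x=\sum_{i\in\mathbb{Z}}t^id_i(x).
\end{equation}

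The first formula shows that a thin set $X$ lies in the $\ZS$-span of the finite set $\mathcal{D}\cup\mathcal{R}_X\subset\fg$. Taking $X=\Lambda$, we see that the nilpotent $\Q$-Lie algebra $\fg$ is finitely generated, hence finite-dimensional. This proves (1).

For (2), we sum the second series of \eqref{E:expansion} in $\fg_S$:
$$\sigma(x):=\sum_{i\in\mathbb{Z}}t^i\iota(d_i(x)).$$
By \eqref{E:contract}, the series converges and
\begin{equation}\label{E:close}
\|\sigma(x)-\iota(r(x))\|\leq\max_{d\in\mathcal{D}}\|\iota(d)\|\qquad\text{for all }x\in\fu.
\end{equation}
Since $\mathcal{R}_X$ is finite, $\iota-\sigma$ is therefore bounded on each thin set $X$. We have $\pi\sigma=\id$ because $\pi$ is continuous. We have $\sigma(tx)=t\sigma(x)$ because $d_i(tx)=d_{i-1}(x)$.

It remains to see that $\sigma$ is linear. The set of all $\sigma(x+y)-\sigma(x)-\sigma(y)$ is stable under multiplication by $t$. It is bounded, by \eqref{E:close} and the finiteness of $\mathcal{E}$. So it equals $\{0\}$, and $\sigma$ is additive. By \eqref{E:close}, $\sigma$ is bounded on the unit ball $B$. The neighbourhoods $t^{-n}B$ of $0$ have images $t^{-n}\sigma(B)$, which shrink to $0$. Hence $\sigma$ is continuous, and so linear.

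We turn to (3). Points of $\fg$ are thin, so $a(\fg)\subset\fg$, and $\pi a_S=a\pi$ follows from the definitions. For $y\in Y$ we have
$$(a_S\sigma-\sigma a)(y)=(\iota-\sigma)(a(y))-a_S\bigl((\iota-\sigma)(y)\bigr).$$
As $Y$ and $a(Y)$ are thin, the right-hand side is bounded. So the linear map $a_S\sigma-\sigma a$ is bounded on $Y+C=\fu$, and it must vanish.
\end{proof}

\subsection{The cut-and-project scheme}
The algebra $\fg_\Lambda$ depends on $\Lambda$ and not only on its commensurability class. To lift automorphisms we make it as small as possible.

\begin{lemma}\label{L:minimal}
Let $\Lambda$ be an approximate lattice of $U$. There is an approximate lattice $\Lambda'$, commensurable with $\Lambda$ and contained in a power of $\Lambda$, such that $\alpha(\fg_{\Lambda'})=\fg_{\Lambda'}$ for every continuous automorphism $\alpha$ that commensurates $\Lambda$.
\end{lemma}

\begin{proof}
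The approximate subgroups that are commensurable with $\Lambda$ and contained in a power of $\Lambda$ are all approximate lattices. Choose one of them, $\Lambda'$, for which $\fg':=\fg_{\Lambda'}$ has the least dimension. If $\alpha$ commensurates $\Lambda$, it commensurates $\Lambda'$. So finitely many left cosets of the subgroup $\alpha(\fg')$ cover $\Lambda'$. By Lemma \ref{L:comm}(3), $(\Lambda')^2\cap\alpha(\fg')$ is then one of the approximate subgroups under consideration. It lies in the $\Q$-Lie algebra $\fg'\cap\alpha(\fg')$. Minimality gives $\fg'\subset\alpha(\fg')$, and the two spaces have the same finite dimension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
The statement depends only on the commensurability class of $\Lambda$, so we may replace $\Lambda$ by the set $\Lambda'$ of Lemma \ref{L:minimal}. Apply Proposition \ref{P:section} and let $\bU$ be the unipotent $\Q$-group with Lie algebra $\fg$. Then $\bU(\AS)=\fg_S$ and $\bU(\Q)=\iota(\fg)$. The Lie algebra homomorphism $\pi$ is a regular group homomorphism, and it is onto since $\pi\sigma=\id$. This is (1).

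Put $U_1:=\sigma(\fu)$ and $U_2:=\ker\pi$. Then $\fg_S=U_1\oplus U_2$ as a module, with projections $\sigma\pi$ and $\id-\sigma\pi$. For $x\in\fg$, the map $\ad x$ sends thin sets to thin sets. So Proposition \ref{P:section}(3) gives
$$[\iota(x),\sigma(y)]=\sigma([x,y])\qquad\text{for all }x\in\fg,\ y\in\fu.$$
Since $\iota(\fg)$ spans $\fg_S$, the submodule $U_1$ is an ideal. So is $U_2$. Complementary ideals commute, whence $\bU(\AS)=U_1\times U_2$ as groups. The restriction of $\pi$ to $U_1$ has the regular inverse $\sigma$. This proves (2) and (3).

Let us prove (4). By Proposition \ref{P:section}(1) and Lemma \ref{L:integral}, we can embed $\bU$ in $\GL_n$ so that $\bU(\ZS)$ is a lattice containing $\iota(\Lambda)$. The projection of $\iota(\Lambda)$ to $U_2$ is $(\iota-\sigma)(\Lambda)$, which is bounded. Take a symmetric compact neighbourhood of the identity $W_0\subset U_2$ that contains it. Then $\Lambda$ is contained in the model set
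$$M:=\pi\bigl(\bU(\ZS)\cap(U_1\times W_0)\bigr).$$
By Lemma \ref{L:dense}, $U=\Lambda K$ with $K$ compact. Hence $M\subset\Lambda(K\cap M^2)$. The set $K\cap M^2$ is finite, as it lies in the image of $\bU(\ZS)\cap(\sigma(K)\times W_0^2)$. So the symmetric sets $\Lambda$ and $M$ are commensurable.

Finally, let $\alpha$ be as in (5). It is a linear Lie algebra automorphism of $\fu$ (\S\ref{SS:unipotent}), and $\alpha(\fg)=\fg$ by our choice of $\Lambda$. The set $\alpha(\Lambda)$ is thin by Lemma \ref{L:thin}(2). As $\alpha$ commutes with Lie polynomials, it sends all thin sets to thin sets. Let $\alpha_{\bU}$ be the $\Q$-automorphism of $\bU$ defined by $\alpha_{|\fg}$; it acts on $\fg_S$ as $\alpha_S$. Proposition \ref{P:section}(3) gives $\pi\alpha_{\bU}=\alpha\pi$ and $\alpha_{\bU}\sigma=\sigma\alpha$. The first identity shows that $\alpha_{\bU}(U_2)=U_2$, and the second that $\alpha_{\bU}(U_1)=U_1$.
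\end{proof}

\begin{remark}
Lemma \ref{L:minimal} was used only for (5). If (5) is not required, the proof shows that the original $\Lambda$ is contained in the model set. In both cases $\pi$ is injective on $\bU(\Q)$.
\end{remark}

\section{Intersection theorems}\label{S:intersection}

We keep the notation of Proposition \ref{P:intersection}. Recall that $R$ (resp.\ $N$) is the largest Zariski-closed, Zariski-connected, solvable (resp.\ nilpotent) normal subgroup of $G$. We use three standard facts on connected linear algebraic groups in characteristic $0$, see \cite{Borel}. Rational points are Zariski-dense. The radical of a reductive group is central. A solvable group is the semi-direct product of a torus and a unipotent group, and its representations are triangularisable over an algebraic closure.

By the second fact, $D:=[G^0,R]$ is unipotent. It is contained in $R$ and normal in $G$. We identify it with its Lie algebra $\fd$. By Lemma \ref{L:comm}, $\Lambda^2\cap H$ is a discrete approximate subgroup for every closed subgroup $H$, so only relative density has to be proved.

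\subsection{The radical}
Suppose that $G$ is solvable and $\Lambda$ is uniform. Then $R=G^0$ has finite index, so $\Lambda^2\cap R$ is commensurable with $\Lambda$ by Lemma \ref{L:comm}(3). It is thus relatively dense in $G$, and hence in $R$. This is case (1).

In the rest of the section we drop these two assumptions and suppose only that case (1) holds. So there is a symmetric compact set $K\subset R$ such that
\begin{equation}\label{E:radical}
\text{for every }u\in R\text{ there is }k\in K\text{ with }uk\in\Lambda^2.
\end{equation}

\subsection{The commutator subgroup}
As in \cite[\S 4]{MacS}, we exploit the commutator maps $u\mapsto(\gamma,u)$.

\begin{proof}[Proof of case (3)]
Let $A$ be either $R$ or $D$. Then $[D,D]\subset[A,D]\subset[G^0,A]\subset D$, so $D/[A,D]$ is an $\AS$-module. For $\gamma\in G^0$, $u\in A$ and $k\in R$ we have
\begin{equation}\label{E:cocycle}
(\gamma,uk)=(\gamma,u)\,u(\gamma,k)u^{-1}\equiv(\gamma,u)+(\gamma,k)\pmod{[A,D]}.
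\end{equation}
In particular, $u\mapsto(\gamma,u)$ induces a regular homomorphism $A\to D/[A,D]$. It is trivial on tori and linear on the unipotent radical of $A$, so its image $V_\gamma$ is a submodule.

The group $\Gamma:=\langle\Lambda\rangle\cap G^0$ has finite index in $\langle\Lambda\rangle$, so it is Zariski-dense in $G^0$. Let $V:=\sum_{\gamma\in\Gamma}V_\gamma$. For each $u\in A$, the set of those $g\in G^0$ for which $(g,u)$ maps into $V$ is Zariski-closed and contains $\Gamma$. It is therefore all of $G^0$. Hence $V=[G^0,A]/[A,D]$. By finite dimension, $V=V_{\gamma_1}+\cdots+V_{\gamma_l}$ for some $\gamma_1,\ldots,\gamma_l\in\Gamma$.

Given $u_1,\ldots,u_l\in A$, use \eqref{E:radical} to choose $k_i\in K$ with $u_ik_i\in\Lambda^2$. By \eqref{E:cocycle},
$$\sum_i(\gamma_i,u_i)\equiv\prod_i(\gamma_i,u_ik_i)-\sum_i(\gamma_i,k_i)\pmod{[A,D]}.$$
So there are an integer $n$ and a compact set $C\subset D$ such that, for both choices of $A$,
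$$[G^0,A]\subset(\Lambda^n\cap D)+C+[A,D].$$
Apply this with $A=R$, note that $[R,D]\subset[G^0,D]$, and apply it again with $A=D$. We obtain
$$D=(\Lambda^{2n}\cap D)+C+C+\fd^{(2)}.$$
By Lemma \ref{L:comm}(3), the image of $\Lambda^2\cap D$ in $\fd/\fd^{(2)}$ is relatively dense. Lemma \ref{L:dense} now shows that $\Lambda^2\cap D$ is relatively dense in $D$.
\end{proof}

\subsection{The nilpotent radical}
Following an idea of \cite[\S 4]{MacS}, we let $\Lambda$ act by conjugation on a unipotent subgroup in which it cuts an approximate lattice. We shall only need to look at eigenvalues.

\begin{proof}[Proof of case (2)]
For $g\in G$, let $a_g$ denote conjugation by $g$ on $D=\fd$. For each $v\in S$, triangularise the action of $R$ on $\fd_v$ over $\overline{\Q}_v$, and let $\chi_{v,i}$ be the diagonal characters. Let $N'\subset R$ be the intersection of their kernels. It consists of the $g\in R$ with $a_g$ unipotent, so it is normal in $G$.

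We first check that $N$ is a subgroup of finite index in $N'$. For $g\in N$, the operator $\Ad(g)-\id$ maps $\Lie(G)$ into $\Lie(N)$ and is nilpotent there. So $N\subset N'$. Conversely, $R$ acts trivially on $\Lie(R)/\fd$, so $N'$ acts unipotently on $\Lie(R)$. By Engel's theorem the Zariski-connected component of the identity of $N'$ is nilpotent, and so it lies in $N$.

Put $\Xi:=\Lambda^2\cap NK$. We claim that each $\chi_{v,i}$ takes finitely many values on $\Xi$. By case (3), $\Lambda^2\cap D$ is an approximate lattice of $D$. Let $\Delta\subset\Lambda^n\cap D$ be the approximate lattice obtained from it by Lemma \ref{L:minimal}. Below, thin sets and the symbols $\fg,\iota,\pi,\sigma$ refer to $\Delta\subset D$.

For $\xi\in\Lambda^2$, both $a_\xi(\Delta)$ and $a_\xi^{-1}(\Delta)$ lie in $\Lambda^{n+4}\cap D$, which is commensurable with $\Delta$. So $a_\xi$ commensurates $\Delta$, and hence stabilises $\fg$. Thus all the sets $a_\xi(\Delta)$ lie in the single set $\Lambda^{n+4}\cap\fg$, which is thin by Lemma \ref{L:thin}(2). It follows that $\bigcup_{\xi\in\Lambda^2}a_\xi(X)$ is thin whenever $X$ is. We take for $X$ a $\Q$-basis $e_1,\ldots,e_l$ of $\fg$ and draw two conclusions from Proposition \ref{P:section}.
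\begin{enumerate}
\item[(a)] The matrices of the maps $a_{\xi|\fg}$ have entries in $\frac1m\ZS$, with $m$ independent of $\xi\in\Lambda^2$. So their characteristic polynomials $f_\xi$ have coefficients in $m^{-l}\ZS$.
\item[(b)] The restrictions of the maps $(a_\xi)_S$ to $\ker\pi$ form a bounded family. Indeed, the vectors $(\iota-\sigma)(e_j)=(\id-\sigma\pi)(\iota(e_j))$ span $\ker\pi$, and their images $(\iota-\sigma)(a_\xi(e_j))$ stay bounded.
\end{enumerate}

Now $\fg_S=\sigma(\fd)\oplus\ker\pi$ and $(a_\xi)_S\sigma=\sigma a_\xi$. So over $\Q_v$, the polynomial $f_\xi$ is the product of the characteristic polynomial of $a_\xi$ on $\fd_v$ and that of $(a_\xi)_S$ on $(\ker\pi)_v$. The second factor has bounded coefficients by (b). If $\xi\in\Xi$, say $\xi\in Nk$ with $k\in K$, then $\chi_{v,i}(\xi)=\chi_{v,i}(k)$ for all $i$. The first factor is then the characteristic polynomial of $a_k$ on $\fd_v$, so it also has bounded coefficients. Hence the coefficients of the $f_\xi$, $\xi\in\Xi$, form a bounded subset of the discrete set $m^{-l}\ZS\subset\AS$. There are therefore finitely many such polynomials. As $\chi_{v,i}(\xi)$ is a root of $f_\xi$, the claim is proved.

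By the claim, $\Xi$ meets finitely many cosets of $N'$, and so finitely many cosets of $N$. Lemma \ref{L:comm}(2), applied to $X=\Xi^{-1}$ and $Y=N$, shows that finitely many right translates of $\Lambda^4\cap N$ cover $\Xi$. By Lemma \ref{L:comm}(3), $\Xi\subset(\Lambda^2\cap N)F$ with $F$ finite. Finally, $N\subset\Xi K$ by \eqref{E:radical}. So $N=(\Lambda^2\cap N)(N\cap FK)$, and $N\cap FK$ is compact.
\end{proof}

\appendix
\section{Approximate subgroups}

The facts gathered here are well known; see for instance \cite{BH, Hrushovski, MacClosed}. We prove them in order to keep the paper self-contained.

\subsection{Commensurability}

\begin{lemma}\label{L:comm}
Let $\Lambda$ be an approximate subgroup of a group $G$ and let $H\subset G$ be a subgroup.
\begin{enumerate}
\item For $n\geq1$, the set $\Lambda^n$ is commensurable with $\Lambda$. In particular, if $G$ is locally compact and $\Lambda$ is discrete, then $\Lambda^n$ is discrete.
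\item If $X,Y\subset G$ and $X\subset FY$ with $F$ finite, then $X\subset F'(X^{-1}X\cap Y^{-1}Y)$ for some finite $F'\subset X$.
\item The sets $\Lambda^n\cap H$, $n\geq2$, are approximate subgroups of $H$ and are pairwise commensurable in $H$. If finitely many left cosets of $H$ cover $\Lambda$, then they are commensurable with $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda^2\subset F\Lambda$, then $\Lambda\subset\Lambda^n\subset F^{n-1}\Lambda$. This gives (1). For (2), let $F'$ consist of one point from each non-empty set $X\cap fY$, $f\in F$. For (3), apply (2) first with $X=\Lambda^{2n}\cap H$ and $Y=\Lambda$, and then with $X=\Lambda$ and $Y=H$.
\end{proof}

\subsection{Approximate lattices}
The last lemma is a form of Ruzsa's covering argument.

\begin{lemma}\label{L:packing}
Let $\Lambda$ be an approximate lattice of a unimodular, $\sigma$-compact, locally compact group $G$. Then $G=K\Lambda K$ for some compact set $K$.
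\end{lemma}

\begin{proof}
Let $\mu$ be a Haar measure and write $G=\Lambda\mathcal{F}$ with $\mu(\mathcal{F})<\infty$. Choose a compact neighbourhood $B$ of the identity $e$ with $BB^{-1}\cap\Lambda^2=\{e\}$. The countably many sets $\lambda B$, $\lambda\in\Lambda$, are then pairwise disjoint. So for every $g\in G$,
$$\mu(B)=\mu(Bg)\leq\sum_{\lambda\in\Lambda}\mu(Bg\cap\lambda\mathcal{F})=\sum_{\lambda\in\Lambda}\mu(\lambda^{-1}Bg\cap\mathcal{F})=\mu(\Lambda Bg\cap\mathcal{F}).$$
A family of pairwise disjoint sets of the form $\Lambda Bg$ thus has at most $\mu(\mathcal{F})/\mu(B)$ members. Take a maximal such family $(\Lambda Bg)_{g\in E}$. Every set $\Lambda Bh$ with $h\in G$ meets $\Lambda BE$. Hence $G=B^{-1}\Lambda^2BE\subset(B^{-1}F)\Lambda(BE)$, where $F$ is a finite set with $\Lambda^2\subset F\Lambda$.
\end{proof}

\end{document}
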